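\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=30truemm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\subpartial}{\tilde{\partial}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\trdeg}{trdeg}
\numberwithin{equation}{section}

\title[Transcendence measures of PRCs]{Transcendence measures and algebraic independence of Mills-type constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J82, 11J85, 11J68, 11A41}
\keywords{prime-representing constants, Mills' constant, irrationality measure, transcendence type, algebraic independence, Roth's lemma}

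\begin{document}

\begin{abstract}
Let $\xi_c$ be the least $A>1$ such that $\lfloor A^{c^k}\rfloor$ is prime for all $k\geq 1$. We prove that Mills' constant $\xi_3$ satisfies $|\xi_3-a/b|>\exp(-(\log b)^{300})$ for all large $b$, and that $\xi_c$ has finite transcendence type for every integer $c\geq 82$. For the least $A>1$ such that $\lfloor A^{k!}\rfloor$ is always prime, we obtain the type $3+\varepsilon$, and the exponent of the logarithmic height in our measure is optimal up to $\varepsilon$. The same bounds hold for all endpoints of gaps in the corresponding Cantor-like sets. As a consequence, any one of these constants of finite type can be adjoined to the infinite algebraically independent set of Saito and Takeda, and the enlarged set is still algebraically independent. The proofs are unconditional and do not use the subspace theorem. They rest on zero estimates of Roth type in which the ratios of consecutive degrees need not grow with the number of variables.
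\end{abstract}

\maketitle

\section{Introduction}\label{Section-introduction}

We call a sequence $(c_k)_{k\geq 1}$ of positive integers \textit{admissible} if $c_k\geq 2$ for all $k\geq 2$ and $c_k\geq 3$ infinitely often. For such a sequence, put $C_k=c_1\cdots c_k$ and
\[
\W(c_k)=\{A>1\colon \lfloor A^{C_k}\rfloor \text{ is prime for all } k\geq 1\}.
\]
The elements of this set are known as \textit{prime-representing constants} (\textit{PRCs}). Mills \cite{Mills} proved that $\W(3)\neq\emptyset$, and Matom\"aki \cite{Matomaki} extended this to all sequences with $c_k\geq 2$. We write $\xi_c=\min\W(c)$ for an integer $c\geq 3$, so that $\xi_3$ is Mills' constant.

Saito and Takeda \cite[Theorem~1.2]{SaitoTakeda} showed that $\W(c_k)$ is non-empty, perfect and totally disconnected. Its complement in $\mathbb{R}$ is therefore a disjoint union of open intervals. Following them, we denote by $\subpartial_L\W(c_k)$ the set of finite suprema of these intervals, and by $\subpartial_R\W(c_k)$ the set of finite infima. The union $\subpartial\W(c_k)$ of these two sets is the \textit{sub-boundary}. It is a countably infinite subset of $\W(c_k)$, and $\min\W(c_k)$ lies in $\subpartial_L\W(c_k)$.

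Alkauskas and Dubickas \cite{AlkauskasDubickas} constructed transcendental PRCs for unbounded $(c_k)$. Saito and Takeda \cite[Theorem~1.3]{SaitoTakeda} proved that any $r$ distinct elements of $\subpartial_L\W(c_k)$ are algebraically independent if $\limsup_{k\to\infty} c_{k+1}C_k^{1-r}=\infty$. For $r\geq 2$ this condition excludes both $C_k=c^k$ and $C_k=k!$. They also gave the measure
\begin{equation}\label{Inequality-ST}
|A-a/b|\geq \exp\bigl(-\exp(\gamma\log M\log\log M)\bigr),\qquad M=\max(a,b),
\end{equation}
for $A\in\subpartial\W(k)$ and $a,b\geq 3$, where $\gamma=\gamma(A)>0$ \cite[Proposition~8.1]{SaitoTakeda}.

Later, Saito \cite{Saito1} proved that $\xi_3$ is irrational and that $\xi_c$ is transcendental for $c\geq 4$. In \cite{Saito2} he deduced the transcendence of $\xi_3$ from the density hypothesis.\footnote{A proof of the Riemann hypothesis, which implies the density hypothesis, was announced by Alp\"oge in November 2026; see \cite{Adriazola}. We do not use it.} Like the work of Dubickas \cite{Dubickas} on polynomial iterations, these proofs depend on the theorem of Corvaja and Zannier \cite{CorvajaZannier} on powers of algebraic numbers, which extends a theorem of Mahler \cite{Mahler}. Both theorems are ineffective. To our knowledge, no irrationality measure and no result on algebraic independence has been given for any $\xi_c$.

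Recall that a number $A$ has \textit{transcendence type at most $\sigma$} if
\[
\log|P(A)|\geq-\gamma\,(\deg P+\log H(P))^{\sigma}
\]
for some $\gamma>0$ and all non-zero $P\in\mathbb{Z}[x]$. Here $H(P)$ is the largest absolute value of a coefficient of $P$. The numbers $e$ and $\pi$ have finite type, and finite type is a classical route from transcendence to algebraic independence. This suggests the following question.

\begin{question}
Do PRCs with slowly growing exponents, such as $\xi_c$ and $\min\W(k)$, admit measures which are polynomial in the degree and the logarithmic height?
\end{question}

Our first theorem gives such a measure for rational approximations, for every $c\geq 3$.

\begin{theorem}\label{Theorem-Mills}
For every integer $c\geq 3$ there exists $\kappa=\kappa(c)>0$ with the following property. If $A\in\subpartial\W(c)$, then
\[
|A-a/b|>\exp(-(\log b)^{\kappa})
\]
for all $a\in\mathbb{Z}$ and all sufficiently large $b\in\mathbb{N}$. For $c=3$, and in particular for Mills' constant, we may take $\kappa=300$.
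\end{theorem}

We prove it in Section~\ref{Section-Mills}. Our main theorem treats all degrees uniformly. Put
\[
\omega(c)=\frac{\log(9c)}{\log(c/81)}\quad (82\leq c<\infty),\qquad \omega(\infty)=1.
\]

\begin{theorem}\label{Theorem-main}
Let $(c_k)_{k\geq 1}$ be an admissible sequence. Assume that
\begin{enumerate}
\item\label{Condition-monotone} $c_{k+1}\geq c_k$ for all large $k$;
\item\label{Condition-limit} the limit $c=\lim_{k\to\infty}c_k$ satisfies $82\leq c\leq\infty$;
\item\label{Condition-slow} $\log c_{k+1}/\log C_k\to 0$ as $k\to\infty$.
\end{enumerate}
Let $A\in\subpartial\W(c_k)$ and $\omega>\omega(c)$. Then there exists $\gamma>0$ such that
\[
\log|P(A)|\geq-\gamma\, d^{\,1+\omega}\,(d+\log H(P))^{\omega}
\]
for all $d\in\mathbb{N}$ and all non-zero $P\in\mathbb{Z}[x]$ of degree at most $d$. In particular, $A$ has transcendence type at most $1+2\omega$.
\end{theorem}

\begin{corollary}\label{Corollary-type}
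The number $\xi_c$ has finite transcendence type for every integer $c\geq 82$. For every $\varepsilon>0$, each $A\in\subpartial\W(k)$ has transcendence type at most $3+\varepsilon$, and
\[
|A-a/b|>\exp(-(\log b)^{1+\varepsilon})
\]
for all $a\in\mathbb{Z}$ and all sufficiently large $b\in\mathbb{N}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{Theorem-main} to $c_k=c$ and to $c_k=k$. For the last assertion we may assume that $|a|\leq 2Ab$, and we take $P=bx-a$ and $\omega=1+\varepsilon/2$.
\end{proof}

The last bound improves \eqref{Inequality-ST} by more than one exponential. By Dirichlet's theorem, it becomes false for $\varepsilon=0$. We next turn to algebraic independence.

\begin{theorem}\label{Theorem-independence}
Let $A$ and $c$ be as in Theorem~\ref{Theorem-main}, and let $r\in\mathbb{N}$. Let $(c'_k)_{k\geq1}$ be an admissible sequence whose products $C'_k=c'_1\cdots c'_k$ satisfy
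\[
\limsup_{k\to\infty}\frac{\log C'_{k+1}}{\log C'_k}>r(1+2\omega(c)).
\]
Then $A,B_1,\ldots,B_r$ are algebraically independent for all distinct $B_1,\ldots,B_r\in\subpartial_L\W(c'_k)$.
\end{theorem}

\begin{corollary}\label{Corollary-independence}
Let $A$ be $\min\W(k)$, or $\xi_c$ for an integer $c\geq 82$. Then $A$ and the elements of
\[
\subpartial_L\bigl(\{B>1\colon \lfloor B^{3^{k!}}\rfloor\text{ is prime for all }k\geq 1\}\bigr)
\]
are algebraically independent.
\end{corollary}

\begin{proof}
If $C'_k=3^{k!}$, then $\log C'_{k+1}/\log C'_k=k+1$. Hence Theorem~\ref{Theorem-independence} applies for every $r$.
\end{proof}

For example, the two minima computed in \cite[Section~8.3]{SaitoTakeda}, for $C_k=k!$ and for $C_k=3^{k!}$, are algebraically independent.

\begin{remark}
We do not prove that two elements of the same set $\subpartial\W(c)$ or $\subpartial\W(k)$ are algebraically independent. For $3\leq c\leq 81$ we treat only rational approximations. These limitations are discussed in Section~\ref{Section-Further}.
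\end{remark}

We close the introduction with the origins of the method. The auxiliary polynomials are of the kind used by Roth \cite{Roth} and Ridout \cite{Ridout}. For measures obtained from that method for other numbers, see Adamczewski and Bugeaud \cite{AdamczewskiBugeaud}. In Roth's lemma, and in Evertse's sharpening \cite{Evertse}, the ratios of consecutive degrees must grow with the number $n$ of variables, and the loss in the heights is superexponential in $n$. Either feature would prevent a polynomial measure. We follow the proof of Faltings' product theorem \cite{Faltings,Evertse}, but we record the multiplicity of each equation separately. This refinement is modelled on Demailly's self-intersection inequality with jumping values \cite{Demailly}. Theorem~\ref{Theorem-main} needs a further zero estimate, Lemma~\ref{Lemma-thin}, for polynomials of very small degree in one variable.

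\begin{notation}
We write $\mathbb{N}=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. The absolute logarithmic Weil height of an algebraic number, or of a point of projective space, is denoted by $h(\cdot)$. For a polynomial $F$, we let $\|F\|_1$ be the sum of the absolute values of its coefficients. Constants implied by $O$ and $\ll$ may depend on the PRCs and the sequences under consideration, but never on the number $n$ of variables.
\end{notation}

\section{Outline of the article and sketch of the proof of Theorem~\ref{Theorem-main}}\label{Section-outline}

Prime numbers enter only through the following result. It comes from the theorem of Baker, Harman and Pintz \cite{BakerHarmanPintz} on primes in $[x,x+x^{21/40}]$.

\begin{theorem}\label{Theorem-gaps}
Let $(c_k)_{k\geq1}$ be admissible and let $A\in\subpartial\W(c_k)$. Put $q_k=\lfloor A^{C_k}\rfloor$ if $A\in\subpartial_L\W(c_k)$, and $q_k=\lfloor A^{C_k}\rfloor+1$ otherwise. Then for all large $k$ with $c_{k+1}\geq 3$, we have
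\[
0<|q_{k+1}-q_k^{c_{k+1}}|\leq q_k^{21c_{k+1}/40}.
\]
\end{theorem}

\begin{proof}
The upper bound follows from \cite[Lemma~5.1]{SaitoTakeda}. The difference is non-zero because neither $p^m$ nor $(p+1)^m-1$ is prime when $p,m\geq 2$.
\end{proof}

Suppose that $c_k\geq 3$ for all large $k$, and define the rational numbers
\[
w_k=q_k/q_{k-1}^{c_k}\qquad(k\geq2).
\]
Since $\log q_k=(1+o(1))C_k\log A$ and $19/40>0.474$, Theorem~\ref{Theorem-gaps} gives
\begin{equation}\label{Inequality-w}
0<|\log w_k|\leq A^{-0.474C_k}
\end{equation}
for all large $k$. The identity
\begin{equation}\label{Equation-telescope}
\frac{\log w_k}{C_k}=\frac{\log q_k}{C_k}-\frac{\log q_{k-1}}{C_{k-1}}
\end{equation}
shows that $C_k\log A-\log q_k=\sum_{i>k}(C_k/C_i)\log w_i$. Moreover, every positive rational number $w\neq 1$ satisfies $|\log w|\geq e^{-h(w)}$. Hence, for all large $k$,
\begin{equation}\label{Inequality-q}
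|\log q_k-C_k\log A|\leq A^{-0.474C_{k+1}},\qquad h(w_k)\geq 0.474\,C_k\log A.
\end{equation}

We now sketch the proof of Theorem~\ref{Theorem-main}. Suppose that an algebraic number $\beta$ of degree $\delta$ satisfies $|A-\beta|\leq A^{-D}$, where $D=C_{k+n}$. We compare the two points
\[
x=(1,\ldots,1,\beta^{C_k}),\qquad y=(w_{k+1},\ldots,w_{k+n-1},q_k).
\]
They are very close in suitable logarithmic coordinates, because
\[
A^{C_k}=q_k\prod_{i\geq 1}w_{k+i}^{C_k/C_{k+i}}.
\]
We construct $F\in\mathbb{Z}[X_1,\ldots,X_n]$ vanishing to high weighted order at $x$. Its degree in $X_i$ is at most $D/C_{k+i}$ for $i<n$, but its degree in $X_n$ is only $O(\delta\, 8.7^n)$. Thus the height of $\beta$ affects the coefficients of $F$ only through a small power. A derivative of $F$ of low order is then so small at the rational point $y$ that it must vanish there. A zero estimate shows that this is impossible once $n$ exceeds a constant multiple of $\log(\delta(2+h(\beta)))$. Since we use consecutive terms of the sequence, the resulting $D$ is polynomial in $\delta$ and $h(\beta)$.

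Section~\ref{Section-subvariety} contains the geometric part of the argument. From it we derive two zero estimates in Section~\ref{Section-zero}. Section~\ref{Section-auxiliary} collects two lemmas on auxiliary polynomials. Theorems~\ref{Theorem-Mills}, \ref{Theorem-main} and \ref{Theorem-independence} are proved in Sections~\ref{Section-Mills}, \ref{Section-main} and \ref{Section-independence}, respectively.

\section{Construction of a subvariety}\label{Section-subvariety}

Let $\mathbb{T}=(\mathbb{C}^\times)^n$, with coordinates $X_1,\ldots,X_n$, and put $E_i=X_i\,\partial/\partial X_i$. Fix linearly independent vector fields $\nabla_1,\ldots,\nabla_n$, each a linear combination of $E_1,\ldots,E_n$ with integer coefficients. They commute, and there are integral linear forms $\ell_i$ such that
\[
\nabla_iX^e=\ell_i(e)X^e\qquad(e\in\mathbb{Z}^n).
\]
For $u\in\mathbb{C}^n$ and $x\in\mathbb{T}$, let $\exp(u\cdot\nabla)x$ be the point at which each monomial $X^e$ takes the value $x^e\exp(\sum_iu_i\ell_i(e))$.

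Fix also $d_1,\ldots,d_n\in\mathbb{N}$. For $\tau\in\mathbb{Z}_{\geq0}^n$ we write $\wt{\tau}=\sum_i\tau_i/d_i$ and $\nabla^\tau=\prod_i\nabla_i^{\tau_i}$. For a polynomial $F$, a point $y\in\mathbb{T}$ and $\epsilon>0$, define
\[
\ind_yF=\min\{\wt{\tau}\colon\nabla^\tau F(y)\neq0\},\qquad
\HH_\epsilon(F)=\sum_{\wt{\tau}\leq\epsilon n}\|\nabla^\tau F\|_1 .
\]
We call $\ind_yF$ the \textit{index} of $F$ at $y$; it is $\infty$ if $F=0$.

Let $Z\subseteq\mathbb{T}$ be an irreducible subvariety of codimension $s$. A family of $s$ vector fields is \textit{transversal} to $Z$ if it spans a complement of the tangent space at a general point of $Z$. In characteristic zero, functions are algebraically independent exactly when their differentials are linearly independent. This gives the following criterion.

\begin{remark}\label{Remark-transversal}
Let $Y_1,\ldots,Y_n$ be monomials such that $\nabla_iY_j\neq0$ exactly when $i=j$. Then $(\nabla_i)_{i\in J}$ is transversal to $Z$ if and only if $(Y_i)_{i\notin J}$ is a transcendence basis of $\mathbb{C}(Z)$ over $\mathbb{C}$. In the same way, $(E_i)_{i\in J}$ is transversal if and only if $(X_i)_{i\notin J}$ is a transcendence basis.
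\end{remark}

We need the following geometric and arithmetic B\'ezout inequalities.

\begin{theorem}\label{Theorem-Bezout}
Let $f_1,\ldots,f_s$ be polynomials in $s$ variables whose coefficients are algebraic integers. Suppose that they have degree at most $D_i\geq1$ in the $i$-th variable, and that $\|f\|_1\leq\HH$ for every Galois conjugate $f$ of each $f_j$, where $\HH\geq1$. Let $z$ run over their isolated common zeros in $(\mathbb{C}^\times)^s$, with multiplicities $\mu_z$. Then for every $l\in[s]$,
\[
\sum_z\mu_z\leq s!\,D_1\cdots D_s,\qquad
D_l\sum_z\mu_z\,h(z_l)\leq s!\,D_1\cdots D_s\log\HH .
\]
\end{theorem}

\begin{proof}
The first inequality is the Bernstein--Kushnirenko theorem for the box $\square=\prod_i[0,D_i]$. The second is a case of its arithmetic version due to Mart\'inez and Sombra; see the bound in terms of lengths stated after \cite[Theorem~1.1]{MartinezSombra}. We apply it on $(\mathbb{P}^1)^s$ to the pull-back of $\infty$ under the $l$-th projection, with the canonical metric. The roof functions of this divisor vanish, and its polytope is a unit segment in the $l$-th direction. The mixed volume of this segment and $s-1$ copies of $\square$ is $(s-1)!\prod_{i\neq l}D_i$, and each $f_j$ has logarithmic length at most $\log\HH$.
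\end{proof}

The point of the next proposition is that the factor $s!$ has disappeared.

\begin{proposition}\label{Proposition-subvariety}
Let $F\in\mathbb{Z}[X_1,\ldots,X_n]$ be non-zero, of degree at most $D_i\in\mathbb{N}$ in $X_i$. Let $y\in(\mathbb{Q}^\times)^n$ and $\epsilon>0$, and suppose that $\ind_yF>\epsilon n$. Then there is an irreducible subvariety $Z\subset\mathbb{T}$ through $y$, of codimension $s\geq1$, with the following properties. Let $J,J^*\subseteq[n]$ be any sets such that $(\nabla_i)_{i\in J}$ and $(E_i)_{i\in J^*}$ are transversal to $Z$, and put
\[
\Theta(J,J^*)=\epsilon^s\prod_{i\in J}d_i\Big/\prod_{i\in J^*}D_i .
\]
Then
\begin{enumerate}
\item[(a)] $\Theta(J,J^*)\cdot[\mathbb{C}(Z):\mathbb{C}(X_i\colon i\notin J^*)]<1$;
\item[(b)] if $X_l$ is constant on $Z$, then $\Theta(J,J^*)\,D_l\,h(y_l)\leq\log\HH_\epsilon(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
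For $0\leq j\leq n$, let $V_j\subset\mathbb{T}$ be the common zero set of the $\nabla^\tau F$ with $\wt{\tau}\leq\epsilon j$. Then $y\in V_n\subseteq\cdots\subseteq V_0$. Let $\nu_j$ be the least codimension of a component of $V_j$ through $y$. We have $1=\nu_0\leq\cdots\leq\nu_n\leq n$. Let $s$ be the least index with $\nu_s\leq s$. Then $s\geq1$ and
\begin{equation}\label{Inequality-codimension}
\nu_{j-1}\geq j\qquad(j\in[s]),
\end{equation}
so that $\nu_s=s$. Let $Z$ be a component of $V_s$ through $y$ of codimension $s$.

We choose successively
\[
F_j=\sum_{\wt{\tau}\leq\epsilon(j-1)}\zeta_{j,\tau}\nabla^\tau F\qquad(j\in[s]),
\]
with roots of unity $\zeta_{j,\tau}$, such that every component of $\{F_1=\cdots=F_j=0\}$ through $y$ has codimension $j$. To see that this is possible, suppose that $F_1,\ldots,F_{j-1}$ have been chosen. By \eqref{Inequality-codimension}, no component of their zero set through $y$ is contained in $V_{j-1}$. The coefficient vectors for which $F_j$ vanishes on one of these components therefore lie in finitely many proper linear subspaces. We can avoid these subspaces, since vectors of roots of unity are Zariski dense.

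It follows that $Z$ is a component of the scheme $\{F_1=\cdots=F_s=0\}$. Let $\mu$ be the length of this scheme at the generic point of $Z$. Let $Z^\circ$ be the dense open set of smooth points of $Z$ which lie on no other component. Suppose that $z\in Z^\circ$, and that $S$ is a translate of an $s$-dimensional subtorus meeting $Z$ transversally at $z$. Then
\begin{equation}\label{Equation-slice}
\text{$z$ is an isolated zero of $F_1|_S,\ldots,F_s|_S$ of multiplicity $\mu$.}
\end{equation}
Indeed, $\mathcal{O}=\mathcal{O}_{\mathbb{T},z}/(F_1,\ldots,F_s)$ is Cohen--Macaulay, and its only minimal prime corresponds to $Z$. Local equations of $S$ generate a parameter ideal $\mathfrak{q}$ of $\mathcal{O}$. The length of $\mathcal{O}/\mathfrak{q}$ is thus the Hilbert--Samuel multiplicity $e(\mathfrak{q};\mathcal{O})=\mu\, e(\mathfrak{q};\mathcal{O}_{Z,z})=\mu$.

We first bound $\mu$ from below. Take a general $z\in Z^\circ$, and let $S$ consist of the points $\exp(u\cdot\nabla)z$ with $u_i=0$ for $i\notin J$. Since $z\in V_s$, we have $\ind_zF_j>\epsilon(s+1-j)$. Thus the Taylor series of $F_j|_S$ in $(u_i)_{i\in J}$ contains only monomials $u^\tau$ with $\wt{\tau}>\epsilon(s+1-j)$. Put $g=d_1\cdots d_n$ and substitute $u_i=v_i^{g/d_i}$. The $j$-th series now has order greater than $g\epsilon(s+1-j)$ in $v$. The multiplicity of the zero is multiplied by $\prod_{i\in J}(g/d_i)$, since $\mathbb{C}[[v]]$ is free of this rank over $\mathbb{C}[[u]]$. The multiplicity of an isolated zero is at least the product of the orders of the equations \cite[Section~12.4]{Fulton}. Therefore
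\begin{equation}\label{Inequality-multiplicity}
\mu>s!\,\epsilon^s\prod_{i\in J}d_i .
\end{equation}

We next bound $\mu$ from above. The projection of $Z$ to the coordinates $X_i$ with $i\notin J^*$ is dominant, of degree $\Delta=[\mathbb{C}(Z):\mathbb{C}(X_i\colon i\notin J^*)]$. Hence there is a vector of roots of unity whose fibre consists of $\Delta$ points of $Z^\circ$, at each of which $(E_i)_{i\in J^*}$ spans a complement of the tangent space. Substitute this vector into $F_1,\ldots,F_s$. The resulting polynomials in $(X_i)_{i\in J^*}$ satisfy the hypotheses of Theorem~\ref{Theorem-Bezout} with $\HH=\HH_\epsilon(F)$. By \eqref{Equation-slice}, they have at least $\Delta$ isolated zeros of multiplicity $\mu$. Thus
\[
\Delta\mu\leq s!\prod_{i\in J^*}D_i .
\]
If $X_l$ is constant on $Z$, then $l\in J^*$ and $X_l=y_l$ at these zeros, so that
\[
\mu\,D_l\,h(y_l)\leq s!\,\log\HH_\epsilon(F)\prod_{i\in J^*}D_i .
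\]
Combining these two bounds with \eqref{Inequality-multiplicity} proves (a) and (b).
\end{proof}

\section{Lemmas for bounding the index}\label{Section-zero}

Let $t_1,\ldots,t_m$ be elements of an extension field of $\mathbb{C}$. Define
\begin{align*}
J^-&=\{i\in[m]\colon t_i\text{ is algebraic over }\mathbb{C}(t_{i+1},\ldots,t_m)\},\\
J^+&=\{i\in[m]\colon t_i\text{ is algebraic over }\mathbb{C}(t_1,\ldots,t_{i-1})\}.
\end{align*}
Both $(t_i)_{i\notin J^-}$ and $(t_i)_{i\notin J^+}$ are transcendence bases of $\mathbb{C}(t_1,\ldots,t_m)$. In particular, $\#J^-=\#J^+$.

\begin{lemma}\label{Lemma-bases}
If no $t_i$ lies in $\mathbb{C}$, and $d_1\geq\cdots\geq d_m>0$, then $m\notin J^-$ and
\[
\prod_{i\in J^+}d_i\leq\prod_{i\in J^-}d_{i+1}.
\]
\end{lemma}

\begin{proof}
Let $i$ be the $\nu$-th smallest element of $J^-$, and put $K=\mathbb{C}(t_{i+1},\ldots,t_m)$. Then $t_i$ is algebraic over $K$ and transcendental over $\mathbb{C}$. Hence
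\[
i-\nu=\trdeg_K K(t_1,\ldots,t_i)\leq\trdeg_{\mathbb{C}}\mathbb{C}(t_1,\ldots,t_i)-1=i-\#(J^+\cap[i])-1.
\]
So the $\nu$-th smallest element of $J^+$ is at least $i+1$. Both assertions follow.
\end{proof}

The first zero estimate is a form of Roth's lemma with constant ratios.

\begin{lemma}\label{Lemma-Roth}
Let $\nabla_i=E_i$ for all $i$, let $0<\epsilon\leq1$, and suppose that $d_{i+1}\leq\epsilon d_i$ for all $i<n$. Let $F\in\mathbb{Z}[X_1,\ldots,X_n]$ be non-zero, of degree at most $d_i$ in $X_i$. If $y\in(\mathbb{Q}^\times)^n$ satisfies
\[
\epsilon^nd_i\,h(y_i)>\log\HH_\epsilon(F)\qquad(i\in[n]),
\]
then $\ind_yF\leq\epsilon n$.
\end{lemma}

\begin{proof}
Suppose not, and let $Z$ be given by Proposition~\ref{Proposition-subvariety} with $D_i=d_i$. Form $J^\pm$ from $X_1,\ldots,X_n\in\mathbb{C}(Z)$. Since $\Theta(J^-,J^-)=\epsilon^s\geq\epsilon^n$, part (b) shows that no $X_i$ is constant on $Z$. Lemma~\ref{Lemma-bases} then gives $\Theta(J^-,J^+)\geq1$, which contradicts (a).
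\end{proof}

In the second zero estimate, the last variable has small degree and the vector fields are not the coordinate ones.

\begin{lemma}\label{Lemma-thin}
Let $n\geq2$, and let $2\leq r_1\leq\cdots\leq r_n$ be integers. Put
\[
M_i=r_1\cdots r_i,\qquad d_i=M_n/M_i,\qquad \nabla_i=M_iE_i-E_n\ \ (i<n),\qquad\nabla_n=E_n .
\]
Let $F\in\mathbb{Z}[X_1,\ldots,X_n]$ be non-zero, of degree at most $d_i$ in $X_i$ for $i<n$, and of degree at most $L\in\mathbb{N}$ in $X_n$. Let $y\in(\mathbb{Q}^\times)^n$, and suppose that
\[
M_{n-1}\geq L^2,\qquad d_i\,h(y_i)>L\log\HH_1(F)\quad(i<n).
\]
Then $\ind_yF\leq n$.
\end{lemma}

\begin{proof}
Suppose not. Let $Z$ be given by Proposition~\ref{Proposition-subvariety} with $\epsilon=1$, $D_i=d_i$ for $i<n$, and $D_n=L$. Define monomials by
\[
T_0=X_n,\qquad T_i=T_{i-1}^{r_i}X_i\quad(i\in[n-1]),
\]
and put $T=T_{n-1}=X_n^{M_{n-1}}\prod_{i<n}X_i^{M_{n-1}/M_i}$. Then $\nabla_iT=0$ for $i<n$. Hence Remark~\ref{Remark-transversal} applies with $(Y_1,\ldots,Y_n)=(X_1,\ldots,X_{n-1},T)$.

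From now on we regard all monomials as elements of $\mathbb{C}(Z)$. Form $J^\pm\subseteq[n-1]$ from $X_1,\ldots,X_{n-1}$, and put
\[
I=[n-1]\setminus J^-,\qquad K_i=\mathbb{C}(X_{i+1},\ldots,X_{n-1})\quad(0\leq i\leq n-1).
\]
If $X_n$ were transcendental over $K_0$, then so would be $T$. We could then take $J=J^*=J^-$, for which $\Theta=1$, contrary to (a). Thus $\mathbb{C}(Z)$ is algebraic over $K_0$, and $(X_i)_{i\in I}$ is a transcendence basis of $\mathbb{C}(Z)$.

Since $d_n=1$, the choice $J=J^*=J^-\cup\{n\}$ gives $\Theta=1/L$. By (b) and our hypothesis, none of $X_1,\ldots,X_{n-1}$ is constant on $Z$. We apply (a) with $J=J^-\cup\{n\}$ and $J^*=J^+\cup\{n\}$. Using Lemma~\ref{Lemma-bases} and $d_i/d_{i+1}=r_{i+1}\geq r_i$, we obtain
\begin{equation}\label{Inequality-dependent}
\prod_{i\in J^-}r_i<L.
\end{equation}

It remains to prove the same bound for the product over $I$. Let $j$ be the largest index in $\{0,\ldots,n-1\}$ such that $T$ is algebraic over $K_j$. We claim that $(\nabla_i)_{i\in J}$ is transversal for $J=J^-\cup\{j+1\}$. We have already used this for $j=n-1$. If $j<n-1$, then $T$ is algebraic over $K_{j+1}(X_{j+1})$ but not over $K_{j+1}$. So $j+1\in I$, and $X_{j+1}$ is algebraic over $K_{j+1}(T)$. Replacing $X_{j+1}$ by $T$ in $(X_i)_{i\in I}$ therefore gives another transcendence basis, which proves the claim. With this $J$ and $J^*=J^-\cup\{n\}$, part (a) reads
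\begin{equation}\label{Inequality-degree}
d_{j+1}\,[\mathbb{C}(Z):\mathbb{C}(X_i\colon i\in I)]<L.
\end{equation}

For $0\leq i\leq j$ the element $T_i$ is algebraic over $K_i$, because $T$ is the product of a power of $T_i$ and an element of $K_i^\times$. Hence
\[
\Delta_i=[K_i(T_i):\mathbb{C}(X_l\colon l\in I,\ l>i)]
\]
is finite, and $\Delta_0$ is the degree in \eqref{Inequality-degree}. Let $i\in[j]$ and put $K=K_i(T_i)$. Since $X_i=T_i/T_{i-1}^{r_i}$, we have $K_{i-1}(T_{i-1})=K(T_{i-1})$. If $i\notin I$, this gives $\Delta_{i-1}\geq\Delta_i$. If $i\in I$, then $X_i$ is transcendental over $K$. In that case $K(T_{i-1})$ has degree $r_i$ over $K(T_{i-1}^{r_i})=K(X_i)$, and so $\Delta_{i-1}=r_i\Delta_i$. Therefore $\Delta_0\geq\prod_{i\in I,\,i\leq j}r_i$.

Finally, $d_{j+1}=r_{j+2}\cdots r_n\geq r_{j+1}\cdots r_{n-1}$, so \eqref{Inequality-degree} yields $\prod_{i\in I}r_i<L$. Multiplying this by \eqref{Inequality-dependent} gives $M_{n-1}<L^2$, a contradiction.
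\end{proof}

\section{Lemmas on auxiliary polynomials}\label{Section-auxiliary}

\begin{lemma}\label{Lemma-Siegel}
Consider $M\geq1$ homogeneous linear equations in $N\geq2\delta M$ unknowns, with coefficients in a number field of degree at most $\delta$. Suppose that each non-zero row of coefficients has projective height at most $\eta\geq0$. Then there is a non-zero solution in $\mathbb{Z}^N$ whose entries have absolute value at most $\sqrt{N}e^{\eta}$.
\end{lemma}

\begin{proof}
This follows from the Bombieri--Vaaler form of Siegel's lemma; see \cite{BombieriVaaler} or \cite[Theorem~2.9.19]{BombieriGubler}.
\end{proof}

In the next lemma we keep the notation of Section~\ref{Section-subvariety}.

\begin{lemma}\label{Lemma-Taylor}
Let $G=\sum_eg_eX^e$ be a polynomial with $|\ell_i(e)|\leq\Lambda$ for all $i$ whenever $g_e\neq0$. Suppose that $\ind_xG\geq\sigma$. Let $y=\exp(u\cdot\nabla)x$, where $\Lambda|u_i|\leq\rho^{1/d_i}$ for all $i$ and $0<\rho\leq1$. Then
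\[
|G(y)|\leq \exp(n)\,\rho^{\sigma}\sum_e|g_ex^e|.
\]
\end{lemma}

\begin{proof}
We have $G(y)=\sum_{\wt{\tau}\geq\sigma}\nabla^\tau G(x)\,u^\tau/\tau!$. The term with index $\tau$ has absolute value at most $(\rho^{\wt{\tau}}/\tau!)\sum_e|g_ex^e|$, and $\sum_\tau1/\tau!=\exp(n)$.
\end{proof}

\section{Proof of Theorem~\ref{Theorem-Mills}}\label{Section-Mills}

Let $R$ be the least power of $c$ with $R\geq27$, and let $t$ be a large real number. Put $n=\lceil42\log t\rceil$, let $N_1$ be the least power of $c$ with $N_1\geq28^n$, and define
\[
N_i=N_1R^{i-1},\qquad D=N_n,\qquad d_i=D/N_i=R^{n-i},\qquad\nabla_i=E_i .
\]
We claim that
\begin{equation}\label{Inequality-claim}
|A-a/b|>A^{-2D}\qquad\text{for all }a\in\mathbb{Z}\text{ and }1\leq b\leq e^t .
\end{equation}
Since $D\leq(28R)^n\ll t^{42\log(28R)}$, the choice $t=\log b$ then proves the theorem for any $\kappa>42\log(28R)$. For $c=3$ we have $R=27$ and $42\log 756<279$.

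Suppose that \eqref{Inequality-claim} fails for $\beta=a/b$, which we may take in lowest terms. The number $A$ is not an integer, because $\lfloor A^c\rfloor$ is prime. As $t$ is large, it follows that $b\geq2$ and $0<a\leq e^{2t}$.

We first construct the auxiliary polynomial. Let $\mathcal{B}=\prod_i\{0,1,\ldots,d_i\}$. By symmetry, at least half of the points $e\in\mathcal{B}$ satisfy $\wt{e}\leq n/2$. The interval $[0,n/2]$ is covered by at most $nt$ intervals of length $1/t$. Hence there is a set $\mathcal{B}'\subseteq\mathcal{B}$ with $\#\mathcal{B}'\geq\#\mathcal{B}/(2nt)$ such that
\begin{equation}\label{Inequality-slab}
\wt{e}\leq n/2,\qquad|\wt{e}-\wt{e'}|\leq1/t\qquad(e,e'\in\mathcal{B}').
\end{equation}
We seek $F=\sum_{e\in\mathcal{B}'}f_eX^e$ with
\begin{equation}\label{Equation-system}
\sum_{e\in\mathcal{B}'}f_e\,e_1^{\tau_1}\cdots e_n^{\tau_n}=0\qquad(\tau\in\mathcal{B},\ \wt{\tau}<0.39n).
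\end{equation}
By Hoeffding's inequality \cite{Hoeffding}, the number of equations is at most
\[
\exp(-2\cdot0.11^2\,n)\,\#\mathcal{B}\leq t^{-1.01}\#\mathcal{B}\leq\#\mathcal{B}'/2 .
\]
Their coefficients are integers between $0$ and $d_1^{nd_1}$, and $\log d_1\ll n$. Lemma~\ref{Lemma-Siegel} gives a non-zero $F\in\mathbb{Z}[X_1,\ldots,X_n]$ with $\log\|F\|_1\ll n^2d_1$. There are at most $(nd_1+1)^n$ vectors $\tau$ with $\wt{\tau}\leq n$, and each satisfies $\|\nabla^\tau F\|_1\leq d_1^{nd_1}\|F\|_1$. Writing $\HH=\HH_{1/27}(F)$, we get
\begin{equation}\label{Inequality-H1}
\log\HH\ll n^2d_1\leq n^2\,28^{-n}D .
\end{equation}
On $\{0,\ldots,d_i\}$, each power $e_i^m$ with $m>d_i$ is a linear combination of $1,e_i,\ldots,e_i^{d_i}$. So \eqref{Equation-system} also holds without the restriction $\tau\in\mathcal{B}$. In other words, $F$ has index at least $0.39n$ at $x=(1,\ldots,1)$.

We next apply the zero estimate. Let $Q_i$ be the integer $q_k$ for which $c^k=N_i$, and put $y_i=Q_i/\beta^{N_i}$. The numerator of $y_i$ in lowest terms is divisible by $b^{N_i}$, so $d_ih(y_i)\geq D\log2$. By \eqref{Inequality-H1}, Lemma~\ref{Lemma-Roth} applies with $\epsilon=1/27$ when $t$ is large. Thus there is $G=\nabla^\tau F$, with $\wt{\tau}\leq n/27$, such that $G(y)\neq0$.

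Put $u_i=\log y_i$. By \eqref{Inequality-q} and $c\geq3$,
\[
d_1|u_i|\leq d_1\bigl(A^{-1.422N_i}+2N_iA^{-2D}\bigr)\leq A^{-1.42N_i},
\]
where we used $\log d_1\ll n$ and $N_i\geq28^n$. We apply Lemma~\ref{Lemma-Taylor} with $\Lambda=d_1$, $\rho=A^{-1.42D}$ and $\sigma=(0.39-1/27)n$. Since $1.42\,(0.39-1/27)>0.501$, it gives
\begin{equation}\label{Inequality-upper1}
|G(y)|\leq \exp(n)\,\HH\,A^{-0.501nD}.
\end{equation}

For the lower bound, write $G=\sum_{e\in\mathcal{B}'}g_eX^e$. Let $m(e)=\sum_ie_iN_i=D\wt{e}$, and let $m_0$ be the minimum of $m(e)$ on $\mathcal{B}'$. Then
\[
\beta^{m_0}G(y)=\sum_{e\in\mathcal{B}'}g_e\,Q_1^{e_1}\cdots Q_n^{e_n}\,(b/a)^{m(e)-m_0}.
\]
By \eqref{Inequality-slab}, this non-zero rational number has denominator at most $a^{D/t}\leq\exp(2D)$. Also $\beta^{m_0}\leq2A^{nD/2}$, because $m_0\leq nD/2$ and $|A-\beta|\leq A^{-2D}$. Hence
\[
|G(y)|\geq\tfrac12\exp(-2D)\,A^{-nD/2}.
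\]
Together with \eqref{Inequality-H1} and \eqref{Inequality-upper1}, this gives $0.001\,nD\log A\ll D$. That is false for large $t$, so \eqref{Inequality-claim} holds. \qed

\section{Proof of Theorem~\ref{Theorem-main}}\label{Section-main}

Throughout this section, $(c_k)_{k\geq1}$ and $A$ are as in Theorem~\ref{Theorem-main}.

\begin{proposition}\label{Proposition-approximation}
There exists $\gamma_0\geq1$ with the following property. Let $\beta$ be an algebraic number of degree $\delta$, and let $\eta\geq\max(1,h(\beta))$. Let $k\geq\gamma_0$ and $n\geq2$ be integers, and put $L=\lceil4\delta\cdot8.7^n\rceil$. If
\begin{equation}\label{Inequality-conditions}
C_{k+n-1}\geq\gamma_0L^2\eta\,C_k,\qquad C_{k+1}\geq\gamma_0Ln\log C_{k+n},
\end{equation}
then $|A-\beta|>A^{-C_{k+n}}$.
\end{proposition}

\begin{proof}
Let $\gamma_0$ be large, and suppose that $|A-\beta|\leq A^{-C_{k+n}}$. The implied constants in this proof do not depend on $\gamma_0$. Put
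\[
N_i=C_{k+i}\quad(0\leq i\leq n),\qquad r_i=c_{k+i}\quad(i\in[n]),\qquad D=N_n .
\]
The $r_i$ are non-decreasing by condition \eqref{Condition-monotone} of Theorem~\ref{Theorem-main}. Define $M_i$, $d_i$ and $\nabla_i$ as in Lemma~\ref{Lemma-thin}, so that $M_i=N_i/N_0$ and $d_i=D/N_i$. By \eqref{Inequality-conditions}, we have $L^2\leq M_{n-1}$ and
\begin{equation}\label{Inequality-Omega}
\Omega:=LN_0\eta+nd_1\log D\leq\frac{2D}{\gamma_0L}.
\end{equation}
Consider the points
\[
x=(1,\ldots,1,\beta^{N_0}),\qquad y=(w_{k+1},\ldots,w_{k+n-1},q_k).
\]

We seek a non-zero $F\in\mathbb{Z}[X_1,\ldots,X_n]$, with degrees as in Lemma~\ref{Lemma-thin}, such that $\ind_xF\geq3.2n$. Since $d_n=1$, the number of unknown coefficients lies between $Ld_1\cdots d_n$ and $D^{2n}$. There is one equation $\nabla^\tau F(x)=0$ for each $\tau$ with $\wt{\tau}<3.2n$. As $\sum_i1/d_i\leq2$, the corresponding unit cubes $\tau+[0,1)^n$ lie in the simplex $\{v\in\mathbb{R}_{\geq0}^n\colon\sum_iv_i/d_i\leq3.2n+2\}$. The number of equations is therefore at most
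\[
\frac{(3.2n+2)^n}{n!}\,d_1\cdots d_n\leq2\cdot8.7^n\,d_1\cdots d_n\leq\frac{L}{2\delta}\,d_1\cdots d_n .
\]
Here we used $n^n/n!\leq\exp(n)$, $3.2\exp(1)<8.7$ and $\exp(2/3.2)<2$.

Every exponent $e$ allowed in $F$ satisfies $|\ell_i(e)|\leq\max(D/N_0,L)\leq D$. Moreover, $\tau_1+\cdots+\tau_n\leq d_1\wt{\tau}$. Hence each non-zero row $\bigl(\beta^{N_0e_n}\prod_i\ell_i(e)^{\tau_i}\bigr)_e$ of our system has height at most $LN_0\eta+3.2nd_1\log D$. Lemma~\ref{Lemma-Siegel} provides $F$ with $\log\|F\|_1\leq7\Omega$. It follows that
\begin{equation}\label{Inequality-H2}
\log\HH_1(F)\leq n\log(nD+1)+nd_1\log D+\log\|F\|_1\leq11\Omega .
\end{equation}

By \eqref{Inequality-q}, we have $d_ih(y_i)\geq0.474D\log A$ for $i<n$. By \eqref{Inequality-Omega} and \eqref{Inequality-H2}, this exceeds $L\log\HH_1(F)$ when $\gamma_0$ is large. Lemma~\ref{Lemma-thin} now gives $G=\nabla^\tau F$, with $\wt{\tau}\leq n$, such that
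\[
G(y)\neq0,\qquad\ind_xG\geq2.2n,\qquad\log\|G\|_1\leq11\Omega .
\]

Define, with the principal branch of the logarithm,
\[
u_i=\frac{\log w_{k+i}}{M_i}\quad(i<n),\qquad
u_n=N_0\Bigl(\frac{\log q_{k+n-1}}{N_{n-1}}-\log\beta\Bigr).
\]
By \eqref{Equation-telescope}, we have $u_n-\sum_{i<n}u_i=\log q_k-N_0\log\beta$. Thus $y=\exp(u\cdot\nabla)x$. From \eqref{Inequality-w} and \eqref{Inequality-q}, we get
\[
|u_i|\leq A^{-0.474N_i}\quad(i<n),\qquad|u_n|\leq A^{-0.474D}+2N_0A^{-D}.
\]
Since $N_i\geq\gamma_0\log D$ for all $i\in[n]$, it follows that
\[
D|u_i|\leq3D^2A^{-0.474N_i}\leq A^{-0.47N_i}\qquad(i\in[n]).
\]
We apply Lemma~\ref{Lemma-Taylor} with $\Lambda=D$, $\rho=A^{-0.47D}$ and $\sigma=2.2n$. As $0.47\cdot2.2>1$ and $|\beta|\leq2A$, we obtain
\begin{equation}\label{Inequality-upper2}
\log|G(y)|\leq n+11\Omega+LN_0\log(2A)-nD\log A=-nD\log A+O(\Omega).
\end{equation}

On the other hand, $y_n$ is an integer, and for $i<n$ the denominator of $y_i$ divides $q_{k+i-1}^{r_i}$. So the non-zero rational number $G(y)$ has denominator at most
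\[
\prod_{i<n}q_{k+i-1}^{r_id_i}\leq\prod_{i<n}(2A^{N_{i-1}})^{D/N_{i-1}}\leq2^{2D/N_0}A^{(n-1)D}.
\]
Comparing this with \eqref{Inequality-upper2}, we find that $D\log A\ll\Omega+D/N_0$. By \eqref{Inequality-Omega} and $k\geq\gamma_0$, this is impossible if $\gamma_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem-main}]
If $c=\infty$, we replace $c$ by a finite number so large that $\omega(c)<\omega$. In either case $c_k\geq c$ for all large $k$. Implied constants may now also depend on $\omega$ and $\gamma_0$.

Let $\beta$ be algebraic of degree $\delta$. Put $\eta=\eta_0+h(\beta)$ and $Y=\delta^2\eta$, where $\eta_0$ is a large constant. The symbol $o(\cdot)$ below refers to $Y\to\infty$. Let $m$ be the least integer with $(c/81)^m\geq Y$, and put $U=\delta\,729^m\,Y$. Then
\begin{equation}\label{Inequality-U}
(\delta9^m)^3\leq U\leq\delta\,9^mc^m,\qquad U\ll\delta Y^{\omega(c)},\qquad\log U\ll m .
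\end{equation}
Choose $k$ with $C_k<\delta9^m\leq C_{k+1}$, and let $n$ be the least positive integer with $C_{k+n-1}\geq U$. Note that $m$ and $k$ tend to infinity with $Y$.

Condition \eqref{Condition-slow} gives $C_{k+1}<C_k^3<U$, so $n\geq3$. From $\delta9^mc^{n-3}\leq C_{k+n-2}<U$ and \eqref{Inequality-U}, we see that $n\leq m+2$. Condition \eqref{Condition-slow} also gives
\begin{equation}\label{Inequality-top}
C_{k+n}\leq C_{k+n-2}^{1+o(1)}\leq U^{1+o(1)}.
\end{equation}
The number $L=\lceil4\delta\cdot8.7^n\rceil$ satisfies $L\ll\delta\,8.7^m$. Therefore
\begin{gather*}
\gamma_0L^2\eta\,C_k\ll\delta\,(9\cdot8.7^2)^m\,Y=o(U),\\
\gamma_0Ln\log C_{k+n}\ll\delta\,8.7^mm^2=o(\delta9^m).
\end{gather*}
So \eqref{Inequality-conditions} holds if $\eta_0$ is large. By \eqref{Inequality-U}, \eqref{Inequality-top} and $\delta\leq Y$, we may also assume that $C_{k+n}\leq\delta Y^\omega$. Proposition~\ref{Proposition-approximation} yields
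\begin{equation}\label{Inequality-approximation}
\log|A-\beta|\geq-\delta\bigl(\delta^2(\eta_0+h(\beta))\bigr)^{\omega}\log A .
\end{equation}

It remains to pass to polynomials. Let $Q\in\mathbb{Z}[x]$ be irreducible, of degree $\delta\geq1$ and Mahler measure $M(Q)$. Let $\beta$ be a root of $Q$ nearest to $A$. Then $\log M(Q)=\delta h(\beta)$. Every other root $\beta'$ satisfies $|A-\beta'|\geq|\beta-\beta'|/2$, so
\[
|Q(A)|\geq2^{-\delta}\,|Q'(\beta)|\,|A-\beta| .
\]
Liouville's inequality gives $|Q'(\beta)|\geq(\|Q'\|_1M(Q))^{-\delta}$, and $\|Q'\|_1\leq\delta2^\delta M(Q)$. Since $\omega>1$, we deduce from \eqref{Inequality-approximation} that
\[
\log|Q(A)|\geq-\gamma_1\,\delta^{1+\omega}(\delta+\log M(Q))^{\omega}
\]
for a constant $\gamma_1>0$.

Finally, write $P$ as a non-zero integer times a product of such polynomials $Q$. Their degrees add up to at most $d$, and each satisfies $M(Q)\leq M(P)\leq(d+1)H(P)$. Summing the last inequality over the factors proves the theorem.
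\end{proof}

\section{Proof of Theorem~\ref{Theorem-independence}}\label{Section-independence}

Choose $\omega>\omega(c)$ such that $r(1+2\omega)$ is still less than the upper limit in the theorem, and put $\sigma=1+2\omega$. Let $k\to\infty$ along a sequence on which
\begin{equation}\label{Equation-jump}
C'_{k+1}/N^{r\sigma}\to\infty,\qquad\text{where }N=C'_k .
\end{equation}
Put $p_j=\lfloor B_j^N\rfloor$ and $\alpha_j=p_j^{1/N}$. For large $k$ the $p_j$ are distinct primes, and $c'_{k+1}\geq3$. Theorem~\ref{Theorem-gaps} shows that
\[
1\leq(B_j/\alpha_j)^{C'_{k+1}}\leq1+2p_j^{-19c'_{k+1}/40}.
\]
Hence $0\leq B_j-\alpha_j\leq\exp(-\gamma_2C'_{k+1})$ for a constant $\gamma_2>0$.

Suppose that $P(A,B_1,\ldots,B_r)=0$ for a non-zero $P\in\mathbb{Z}[x,x_1,\ldots,x_r]$, and allow implied constants to depend on $P$. By a theorem of Besicovitch \cite{Besicovitch}, the numbers $\alpha_1^{e_1}\cdots\alpha_r^{e_r}$ with $0\leq e_j<N$ are linearly independent over $\mathbb{Q}$. Thus $\mathbb{Q}(\alpha_1,\ldots,\alpha_r)$ has degree $N^r$, and $P(x,\alpha_1,\ldots,\alpha_r)$ is a non-zero polynomial in $x$ for large $k$. Its norm
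\[
Q(x)=\prod_{\zeta_1^N=\cdots=\zeta_r^N=1}P(x,\zeta_1\alpha_1,\ldots,\zeta_r\alpha_r)
\]
is a non-zero element of $\mathbb{Z}[x]$. Since the $\alpha_j$ are bounded, $\deg Q+\log H(Q)\ll N^r$.

At $x=A$ every factor is $O(1)$. The factor with $\zeta_1=\cdots=\zeta_r=1$ is $O(\exp(-\gamma_2C'_{k+1}))$. Therefore
\[
\log|Q(A)|\leq-\gamma_2C'_{k+1}+O(N^r).
\]
But Theorem~\ref{Theorem-main} gives $\log|Q(A)|\geq-O(N^{r\sigma})$. This contradicts \eqref{Equation-jump}. \qed

\section{Further discussions}\label{Section-Further}

\subsection{Numbers whose powers are close to integers}
Sections~\ref{Section-Mills} and \ref{Section-main} use only that $A>1$ is not an integer, and that there are positive integers $q_k$ with $|q_k-A^{C_k}|\leq1$ which satisfy \eqref{Inequality-w} for large $k$. Theorems~\ref{Theorem-Mills} and \ref{Theorem-main} therefore hold for every such real number $A$. These sections contain no ineffective step. Their constants can be computed from $A$, the sequence $(c_k)$, the chosen exponent, and the index from which \eqref{Inequality-w} holds.

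\subsection{Small exponents}
We have not tried to minimize the numbers $82$ and $300$. However, reaching $c=3$ in Theorem~\ref{Theorem-main} requires more than better constants. For $c=3$, the inequality \eqref{Inequality-w} is also satisfied when $A$ is the golden ratio and $q_k$ is the trace of $A^{3^k}$. A proof that Mills' constant has finite type must therefore separate it quantitatively from such Pisot numbers. For $c=2$ no analogue of Theorem~\ref{Theorem-gaps} is available, and our method gives nothing.

\subsection{Remaining questions}
The exponent $1+\varepsilon$ in Corollary~\ref{Corollary-type} does not exclude that $\min\W(k)$ is a Liouville number. Also, Theorem~\ref{Theorem-independence} allows only one constant with slowly growing exponents. We leave the following question open.

\begin{question}
Does $\min\W(k)$ have finite irrationality exponent? Does $\subpartial\W(k)$, or $\subpartial\W(3)$, contain two algebraically independent numbers?
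\end{question}

\end{document}
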